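\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bN}{{\mathbf N}}

\begin{document}

\title[Kernel identities with three kinds of particles]{Kernel identities for Macdonald--Ruijsenaars and Noumi--Sano operators with three kinds of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halln\"as, Langmann, Noumi and Rosengren obtained kernel identities for the deformed Macdonald--Ruijsenaars and Noumi--Sano operators, which describe two kinds of particles. We extend their trigonometric and elliptic identities to three kinds of particles, with shifts $q$, $t^{-1}$ and $t/q$, and to three commuting families of operators. In the trigonometric case we find an explicit kernel function for any two triples of particle numbers. In the elliptic case a balancing condition is needed, and we prove that it cannot be dropped: already for one kind of particle, no deformation of Macdonald's kernel function avoids it. The identities rest on an extension of Kajihara's transformation formula to three bases. As applications, we prove integrability and construct joint eigenfunctions.
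\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In 1987, Ruijsenaars \cite{Rui87} proved that the difference operators
\begin{equation}
\label{Rui}
\sum_{\substack{I\subseteq\{1,\ldots,n\}\\ |I|=k}}\ \prod_{i\in I,\,j\notin I}\frac{\theta(x_j/tx_i)}{\theta(x_j/x_i)}\cdot\prod_{i\in I}T_{q,x_i}\ \ \ (k=1,\ldots,n)
\end{equation}
commute. Here $T_{q,x_i}$ replaces $x_i$ by $qx_i$, and $\theta$ is a theta function with nome $p$. In the trigonometric case $p=0$ we have $\theta(w)=1-w$, and the Macdonald polynomials \cite{Mac95} are joint eigenfunctions. The algebra generated by these Macdonald--Ruijsenaars (MR) operators has a second explicit set of generators, the Noumi--Sano (NS) operators \cite{NS21}.

Both families have deformations in which $n$ variables are shifted by $q$ and $m$ further variables by $t^{-1}$ \cite{Cha00,SV09,FS14}. Halln\"as, Langmann, Noumi and Rosengren \cite[Thm.~2.1]{HLNR22a} deduced from Kajihara's transformation formula \cite{Kaj04} that, for $p=0$, an explicit product $\Phi$ is a kernel function for the deformed operators with any two pairs $(n,m)$ and $(N,M)$ of particle numbers. The first order case goes back to \cite{AHL14}. The strongest later result known to us is the elliptic version \cite[Thm.~2.8]{HLNR22b}, which needs the balancing condition $t^{n-N}=q^{m-M}$. Its authors remark that this condition appears to be unavoidable.

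The parameters
$$
q_1=q,\ \ \ q_2=t^{-1},\ \ \ q_3=t/q,\ \ \ \ \ q_1q_2q_3=1,
$$
suggest that a third kind of particle is missing from these results. For rational Calogero--Moser operators, three kinds of particles were found by Chalykh and Veselov \cite{CV01} in a special case and by Gaiotto and Rap\v{c}\'ak \cite{GR22} in general; see also \cite{Fei05,BC23}. At the trigonometric difference level they arise from tensor products of the three vector representations of quantum toroidal $\mathfrak{gl}_1$, see Haouzi and Jeong \cite{HJ24}.

In this paper, we attach to each triple $\bn=(n_1,n_2,n_3)$ of particle numbers three explicit commuting families of difference operators with elliptic coefficients, indexed by $c=1,2,3$. When $n_3=0$, the first two are the deformed MR and NS operators. Our main result, Theorem \ref{Thm:main}, is the kernel identity
$$
\big(\cH^c_{\bn}(X;u,s)-\cH^c_{\bN}(Z;u,s)\big)\Psi_{\bn,\bN}(X;Z;s)=0\ \ \ (c=1,2,3)
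$$
for their renormalised generating series. Here $\Psi_{\bn,\bN}$ is an explicit non-zero series in a parameter $s$. For $p=0$, all six particle numbers are arbitrary and the series converges for large $|s|$. For $p\neq0$, we impose balancing conditions, which hold in particular for $\bn=\bN$. If $n_3=N_3=0$, the leading coefficient of $\Psi_{\bn,\bN}$ is $\Phi$, and we recover the identities of \cite{HLNR22a,HLNR22b} together with one for the third family.

One would like to remove the balancing condition from the elliptic identities. Theorem \ref{Thm:nogo} shows that this is impossible. The condition is necessary for the product kernels, and for the undeformed operators it cannot be circumvented by modifying the kernel function.

Several ideas are borrowed. Commutativity comes from the shuffle product of Feigin and Odesskii \cite{FO97} and the three families of elements studied in \cite{FHHSY09}. The specialisation of variables to geometric progressions follows \cite{KN03,HLNR22a,HLNR22b}. For one kind of particle, the third family is the gauge transformed NS family, cf.~\cite{RR25}. For $p=0$, commutativity is to be expected from \cite{HJ24}, and the building blocks of $\Psi_{\bn,\bN}$ are modelled on the vertex operators and $R$-matrices in \cite{Zen18,HJ24,Zen24}, although we use no representation theory. As far as we know, the elliptic operators with three kinds of particles and the kernel functions $\Psi_{\bn,\bN}$ are new.

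Section \ref{Sec:kIds} contains the operators, the kernel identities and the discussion of the balancing condition. In Section \ref{Sec:Apps}, we treat integrability and joint eigenfunctions. The lemmas are proved in Appendix \ref{App:Lemmas}.

\subsection*{Notation}
Let $\N=\{0,1,2,\ldots\}$. For integer vectors, $|\mu|$ is the sum of the components, $e_i$ is a unit vector, and $\rho\leq\lambda$ is meant componentwise. With $|p|<1$, we put
$$
\theta(w)=\prod_{j\geq0}(1-p^jw)(1-p^{j+1}/w),\ \ \ \theta(a;q)_k=\prod_{j=0}^{k-1}\theta(aq^j).
$$
Then $\theta(1/w)=-\theta(w)/w$, and this equals $\theta(pw)$ if $p\neq0$. We call $1,2,3$ \emph{colours}, and always assume
$$
|q_c|\neq1,\ \ \ \theta(q_c^k)\neq0\ \ \ (c=1,2,3,\ k\geq1).
$$
The parameters are \emph{generic} if $\theta(q_1^kq_2^l)\neq0$ for all integers $(k,l)\neq(0,0)$. Generic parameters are dense. An identity between finite sums of theta quotients therefore extends from them by continuity, as long as no denominator vanishes identically.

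For $\{c,d,e\}=\{1,2,3\}$, let
\begin{gather*}
\zeta(w)=\frac{\theta(w/q_1)\theta(w/q_2)\theta(w/q_3)}{\theta(w)^3},\ \ \ \omega_c(w)=\frac{\theta(q_cw)\theta(w/q_c)}{\theta(w)^2},\\
R_c(w)=\frac{\omega_c(w)}{\zeta(w)}=\frac{\theta(w)\theta(q_cw)}{\theta(w/q_d)\theta(w/q_e)}.
\end{gather*}
We have $\omega_c(1/w)=\omega_c(w)$, $R_c(1/w)=R_c(w/q_c)$ and
\begin{equation}
\label{rels}
\zeta(w)\zeta(1/w)=\omega_1(w)\omega_2(w)\omega_3(w),\ \ \ R_3(w)R_2(1/w)=\omega_1(w)^{-1}.
\end{equation}
Generating series are formal in $u$. For colours $b$ and $c$, we define $\cN^c_b(u)=1$ if $p\neq0$, and
$$
\cN^c_b(u)=\exp\Bigg(\sum_{r\geq1}\frac{u^r}{r}\,\frac{1-q_c^{-r}}{\prod_{e\neq b}(1-q_e^r)}\Bigg)\ \ \ \text{if}\ p=0.
$$
For $p=0$ and $|q|<1<|t|$, this gives $\cN^2_3(u)=(tu;q)_\infty$ and $\cN^1_3(qu)=(u;t^{-1})_\infty$.

\section{Kernel identities}
\label{Sec:kIds}
We recall Kajihara's formula in Subsection \ref{SubSec:Kaj}, introduce the operators in Subsection \ref{SubSec:Ops} and extend the formula in Subsection \ref{SubSec:Ext}. The kernel identities follow in Subsection \ref{SubSec:kerIds}, and Subsection \ref{SubSec:Bal} shows that the balancing condition is needed.

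\subsection{Kajihara's formula and its elliptic version}
\label{SubSec:Kaj}
Let $x=(x_i)$ and $z=(z_k)$ be finite lists of variables with weights $\alpha_i,\beta_k\in\C^*$. Put $A=\prod_i\alpha_i$, $B=\prod_k\beta_k$ and
\begin{multline*}
\sigma_\mu(x;z)=(A/q_2)^{|\mu|}\prod_{i<j}\frac{q_1^{\mu_j}\theta(q_1^{\mu_i-\mu_j}x_i/x_j)}{\theta(x_i/x_j)}\\
\cdot\prod_{i,j}\frac{\theta(x_i/\alpha_jx_j;q_1)_{\mu_i}}{\theta(q_1x_i/x_j;q_1)_{\mu_i}}\cdot\prod_{i,k}\frac{\theta(\beta_kx_iz_k;q_1)_{\mu_i}}{\theta(x_iz_k;q_1)_{\mu_i}}.
\end{multline*}
Whenever $x$ and $z$ are interchanged, so are their weights. If
\begin{equation}
\label{bal}
p=0\ \ \text{or}\ \ A=B,
\end{equation}
then, summing over vectors of non-negative integers,
\begin{equation}
\label{Kaj}
\cN^2_3(Au)\sum_\mu u^{|\mu|}\sigma_\mu(x;z)=\cN^2_3(Bu)\sum_\nu u^{|\nu|}\sigma_\nu(z;x).
\end{equation}
For $p=0$ this is Kajihara's formula \cite{Kaj04}, in the form used in the proof of \cite[Thm.~2.1]{HLNR22a}. For $p\neq0$ it is due to Kajihara and Noumi \cite{KN03} and to Rosengren \cite[Thm.~3.1]{Ros06}. A variable of weight $1$ drops out, so empty lists are allowed.

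It is convenient to build the terms one step at a time from the function
\begin{equation}
\label{f}
f(w)=\prod_i\frac{\theta(\alpha_ix_i/w)}{\theta(x_i/w)}\cdot\prod_k\frac{\theta(\beta_kz_kw)}{\theta(z_kw)}.
\end{equation}

\begin{lemma}
\label{Lemma:rec}
With $w_0=q_1^{\mu_i}x_i$ and $W_\mu=\{q_1^lx_j:0\leq l<\mu_j\}$, we have
$$
\sigma_{\mu+e_i}(x;z)=\frac{\sigma_\mu(x;z)}{q_2\theta(q_1)}\lim_{w\to w_0}\theta(w/w_0)f(w)\prod_{v\in W_\mu}\omega_1(w/v)^{-1}.
$$
\end{lemma}

\begin{proof}
See Appendix \ref{App:rec}.
\end{proof}

\subsection{Operators with three colours}
\label{SubSec:Ops}
A \emph{system} is a list $x=(x_1,\ldots,x_n)$ of variables, each of which has a colour. If $x_i$ has colour $c$, we write $q_{(i)}=q_c$ and let $T_i$ multiply $x_i$ by $q_c$. We put $T^\mu=\prod_iT_i^{\mu_i}$ and $x_i^*=q_3q_{(i)}/x_i$. For $\mu\in\N^n$, let $W_\mu(x)$ be the union of the strings
$$
W_i=\{x_i,q_{(i)}x_i,\ldots,q_{(i)}^{\mu_i-1}x_i\}.
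$$
Fix a map $c\mapsto c'$ of colours with $c'\neq c$. If $x_i$ has colour $c$, put $\gamma_{(i)}=q_{c'}$, and let
$$
g_{ij}(v,w)=\frac{\theta(\gamma_{ij}w/v)}{\theta(w/v)},\ \ \ \gamma_{ij}=\begin{cases}\gamma_{(i)}&\text{if $x_i$ and $x_j$ have the same colour,}\\ q_{(i)}&\text{otherwise.}\end{cases}
$$
Our standard choice is $1'=2$, $2'=1$, $3'=2$. The other choices are allowed so that colours can be permuted in proofs.

For $c=1,2,3$, we define operators $H^c_k$ ($k\in\N$) by
$$
H^c(x;u)=\sum_{\mu\in\N^n}u^{|\mu|}h^c_\mu(x)T^\mu=\sum_{k\geq0}u^kH^c_k,
$$
where
\begin{multline}
\label{h}
h^c_\mu(x)=\prod_i\frac{\theta(q_c^{-1};q_{(i)})_{\mu_i}}{\theta(q_{(i)};q_{(i)})_{\mu_i}}\\
\cdot\prod_{i<j}\Bigg(\prod_{v\in W_i}g_{ij}(v,x_j)\cdot\prod_{w\in W_j}g_{ji}(w,q_{(i)}^{\mu_i}x_i)\cdot\prod_{v\in W_i,\,w\in W_j}R_c(v/w)\Bigg).
\end{multline}
Thus $H^c$ shifts each variable of colour $c$ at most once. The first order operators are
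$$
H^c_1=\theta(1/q_c)\sum_iC_i(x)T_i,\ \ \ C_i(x)=\frac{1}{\theta(q_{(i)})}\prod_{j\neq i}g_{ij}(x_i,x_j).
$$

Let $\Gamma_c$ be the elliptic gamma function with $\Gamma_c(q_cw)=\theta(w)\Gamma_c(w)$, that is,
$$
\Gamma_c(w)=\Gamma(w;q_c),\ \ \ \Gamma(w;q)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/w}{1-p^jq^kw}\ \ \ (|q|<1),
$$
with $\Gamma(w;q)=1/\Gamma(w/q;1/q)$ for $|q|>1$. For two variables with indices $i,j$, put $\phi_{ij}(w)=\Gamma_c(q_{c'}w)/\Gamma_c(w)$ if both have colour $c$, and $\phi_{ij}(w)=\theta(w)$ if their colours differ. In either case,
\begin{equation}
\label{phi}
\phi_{ij}=\phi_{ji},\ \ \ \phi_{ij}(q_{(i)}w)=\frac{\theta(\gamma_{ij}w)}{\theta(w)}\,\phi_{ij}(w).
\end{equation}
For systems $x$ and $z$, we set
$$
\Phi(x;z)=\prod_{i,k}\phi_{ik}(x_iz_k),\ \ \ M(x)=\prod_{i\neq j}\phi_{ij}(q_{(j)}x_i/x_j).
$$
Both $h^c_\mu$ and $M$ are unchanged by a common rescaling of the variables, and $M(x^*)=M(x)$. Finally, for a finite set $W$, let
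$$
E^c(W)=\theta(1/q_c)^{|W|}\prod_{\{v,w\}\subseteq W,\ v\neq w}\omega_c(v/w).
$$

\begin{lemma}
\label{Lemma:G}
For generic parameters, there are non-zero meromorphic functions $G_\mu$, with $G_0=1$ and $G_{e_i}=C_i$, such that $h^c_\mu(x)=E^c(W_\mu(x))G_\mu(x)$ and
\begin{gather}
\label{cocycle}
G_\rho(x)G_{\lambda-\rho}(T^\rho x)=G_\lambda(x)\prod_{v\in W_\rho(x)}\ \prod_{w\in W_\lambda(x)\setminus W_\rho(x)}\zeta(v/w)\ \ \ (0\leq\rho\leq\lambda),\\
\label{Grefl}
G_\mu(x)M(T^\mu x)=G_\mu\big((T^\mu x)^*\big)M(x).
\end{gather}
\end{lemma}

\begin{proof}
See Appendix \ref{App:G}.
\end{proof}

It follows that \eqref{h} does not depend on the order of the variables. Since $W_\mu((T^\mu x)^*)=q_3/W_\mu(x)$, we also get
\begin{equation}
\label{refl}
h^c_\mu(x)M(T^\mu x)=h^c_\mu\big((T^\mu x)^*\big)M(x).
\end{equation}
Both facts extend to all parameters by continuity. For two colours and $p=0$, a relation of the type \eqref{refl} appears in \cite{FN26}.

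The next lemma links our operators to Kajihara's formula.

\begin{lemma}
\label{Lemma:two}
Suppose that every colour $c$ occurring in $x$ or $z$ satisfies $\{c,c'\}=\{1,2\}$, and take the weights $\alpha_i=\gamma_{(i)}$, $\beta_k=\gamma_{(k)}$. Then replacing $x$ by $T^\mu x$ multiplies $f(w)$ by $\prod_{v\in W_\mu(x)}R_3(w/v)$, and
$$
h^2_\mu(x)\Phi(T^\mu x;z)=\sigma_\mu(x;z)\Phi(x;z).
$$
\end{lemma}

\begin{proof}
See Appendix \ref{App:rec}.
\end{proof}

This is the specialisation of Kajihara's terms made in \cite{HLNR22a}. Hence, for $p=0$ and colours $1,2$ only, $H^2(u)$ and $H^1(qu)$ are the series $H_{n,m}(u)$ and $D_{n,m}(u)$ of that paper, and $\Phi$ is its kernel function. For $p\neq0$ we get their elliptic versions \cite{HLNR22b} in multiplicative notation.

\begin{proposition}
\label{Prop:comm}
For every system, all the operators $H^c_k$ commute, and
\begin{equation}
\label{Wr}
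\sum_{k+l=r}q_c^{-l}\theta(q_c^l/q_d^k)H^c_kH^d_l=0\ \ \ (c\neq d,\ r\geq1).
\end{equation}
In particular, $H^c_r$ is a polynomial in $H^d_1,\ldots,H^d_r$, and this polynomial does not depend on the system.
\end{proposition}

\begin{proof}
We may take generic parameters. Consider symmetric meromorphic functions $F$ of $k$ variables $w_i$ whose poles lie on $\theta(w_i/w_j)=0$, with the shuffle product
$$
(F*F')(W)=\sum_{J\subseteq W,\ |J|=k}F(J)F'(W\setminus J)\prod_{v\in J,\,w\in W\setminus J}\zeta(v/w).
$$
Put $H_F=\sum_{|\mu|=k}F(W_\mu(x))G_\mu(x)T^\mu$, so that $F=E^c$ gives $H^c_k$. Since $\zeta(q_c)=0$ for each $c$, only the subsets $J=W_\rho(x)$ contribute when $W=W_\lambda(x)$. Thus \eqref{cocycle} gives $H_{F*F'}=H_FH_{F'}$.

For a system of $k$ variables, the coefficient of $T_1\cdots T_k$ in $H_F$ determines $F$. A homogeneous quadratic relation between the $H^c_k$ that holds for all systems of colour $1$ (with $1'=2$) therefore holds between the $E^c$. It then holds for all systems. As $\zeta$ is symmetric in $q_1,q_2,q_3$, it also holds with the colours permuted.

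For $n$ variables of colour $1$, formula \eqref{h} shows that $H^1_k$ is $(-q)^{-k}t^{-\binom k2}$ times \eqref{Rui}. These operators commute by \cite{Rui87}. Write $q=e^{2\pi i\delta}$, $t=e^{2\pi i\kappa}$ and $[y]=e^{-\pi iy}\theta(e^{2\pi iy})$. In terms of the additive MR and NS operators $D^{(k)}$ and $H^{(l)}$ of \cite{NS21} (see also \cite[Sect.~2]{HLNR22b}), we have, using Lemma \ref{Lemma:two} for $H^2_l$,
$$
H^1_k=(-q)^{-k}t^{k(1-n)/2}D^{(k)},\ \ \ H^2_l=q^{-l/2}t^{l(2-n)/2}H^{(l)}.
$$
The Wronski relation $\sum_{k+l=r}(-1)^k[k\kappa+l\delta]D^{(k)}H^{(l)}=0$ of \cite{NS21} is then \eqref{Wr} with $(c,d)=(1,2)$.

Hence each family is commutative and \eqref{Wr} holds in general. The coefficient of $H^c_r$ in \eqref{Wr} is $\theta(q_d^{-r})\neq0$, which gives the remaining claims.
\end{proof}

\subsection{A transformation formula with three bases}
\label{SubSec:Ext}
We return to the arbitrary weights and the sets $W_\mu$ of Subsection \ref{SubSec:Kaj}. For finite sets $J\subseteq U$, put
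$$
\tau_\mu(J,U)=\sigma_\mu(x;z)\prod_{y\in J}f(y)\cdot\prod_{v\in W_\mu}\Bigg(\prod_{y\in J}\omega_1(y/v)\cdot\prod_{y\in U}R_3(v/y)\Bigg)^{-1}.
$$
For a system $\xi=(\xi_1,\ldots,\xi_m)$ with arbitrary colours and $\lambda\in\N^m$, let
$$
S_\lambda(x,\xi;z)=M(T^\lambda\xi)\sum_\mu\sum_{0\leq\rho\leq\lambda}u^{|\mu|+|\rho|}h^2_\rho(\xi)h^3_{\lambda-\rho}(T^\rho\xi)\,\tau_\mu\big(W_\rho(\xi),W_\lambda(\xi)\big).
$$
This sum involves all three bases. For $m=0$, the next result is \eqref{Kaj}.

\begin{proposition}
\label{Prop:ext}
If \eqref{bal} holds and $\eta=(T^\lambda\xi)^*$, then
$$
\cN^2_3(Au)S_\lambda(x,\xi;z)=\cN^2_3(Bu)S_\lambda(z,\eta;x).
$$
\end{proposition}

\begin{proof}
The ratio $M(T^\lambda\eta)/M(T^\lambda\xi)=M(\xi)/M(T^\lambda\xi)$ is a theta quotient. Keeping the weights fixed, we may therefore assume that $q_1,q_2$ are generic.

Let $U$ be a set of $r=|\lambda|$ new variables. For each $y\in U$, append $y$ to $x$ and $q_3/y$ to $z$ in \eqref{Kaj}, both with weight $q_2$. This multiplies $A$ and $B$ by $q_2^r$, and $f(w)$ by $q_2^r\prod_{y\in U}R_3(w/y)^{-1}$. We remove the powers $q_2^r$ by rescaling $u$. Since $\theta(q_2q_3;q_1)_k=0$ for $k\geq2$, the new summation indices are $0$ or $1$, and so describe a subset $J\subseteq U$.

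Use Lemma \ref{Lemma:rec} to raise first $\mu$ and then the new indices. As
$$
\lim_{w\to y}\frac{\theta(w/y)}{R_3(w/y)}=q_2\theta(q_1)\frac{\theta(1/q_2)}{\theta(1/q_3)},
$$
the $(\mu,J)$-term on the left of \eqref{Kaj} is $u^{|\mu|+|J|}\tau_\mu(J,U)$ times
\begin{multline*}
\left(\frac{\theta(1/q_2)}{\theta(1/q_3)}\right)^{|J|}\prod_{y\in J}\ \prod_{y'\in U\setminus\{y\}}R_3(y/y')^{-1}\cdot\prod_{\{y,y'\}\subseteq J,\ y\neq y'}\omega_1(y/y')^{-1}\\
=\frac{E^2(J)E^3(U\setminus J)}{E^3(U)}\prod_{y\in J,\,y'\in U\setminus J}\zeta(y/y'),
\end{multline*}
where we used \eqref{rels}. The right-hand side of \eqref{Kaj} has the same form, with $x\leftrightarrow z$ and $U\to q_3/U$.

Multiply both sides by $E^3(U)=E^3(q_3/U)$. Every term is now regular at $U=W_\lambda(\xi)$, where $q_3/U=W_\lambda(\eta)$. Because $\zeta(q_c)=0$, only $J=W_\rho(\xi)$ survives on the left, and only $J=W_\rho(\eta)$ on the right. Finally, multiply by
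$$
G_\lambda(\xi)M(T^\lambda\xi)=G_\lambda(\eta)M(T^\lambda\eta),
$$
cf.~\eqref{Grefl}. By \eqref{cocycle}, the two sums become $S_\lambda(x,\xi;z)$ and $S_\lambda(z,\eta;x)$.
\end{proof}

\subsection{Kernel identities}
\label{SubSec:kerIds}
We first construct a kernel of product form, in which some variables of the two systems are tied to each other. Composing two such kernels then removes the ties.

Fix a colour $b$. Call a colour $c$ \emph{free} if $\{c,c',b\}=\{1,2,3\}$, and \emph{tied} otherwise. Consider systems $(x,\xi)$ and $(z,\eta)$, where $x$ and $z$ are arbitrary systems with free colours. The systems $\xi=(\xi_1,\ldots,\xi_m)$ and $\eta=(\eta_1,\ldots,\eta_m)$ have tied colours, and $\xi_a$ and $\eta_a$ have the same colour. For $\lambda\in\Z^m$, the \emph{sheet} $\lambda$ is the set where
$$
\xi_a\eta_a=q_bq_{(a)}^{1-\lambda_a}\ \ \ (a=1,\ldots,m).
$$
A shift of $\xi_a$ or of $\eta_a$ takes sheet $\lambda$ to sheet $\lambda-e_a$. So the operators of both systems act on meromorphic functions on the union of the sheets. Put
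$$
V^b_\lambda(x,\xi)=\prod_i\Bigg(\prod_{a=1}^mx_i^{-1}\theta(x_i/q_{(i)}\xi_a)\cdot\prod_{y\in W_\lambda(\xi)}\frac{\theta(q_bx_i/y)}{\theta(x_i/q_{(i)}y)}\Bigg),
$$
and define $K^b$ on sheet $\lambda$ by
\begin{equation}
\label{K}
K^b(x,\xi;z,\eta)=\Phi(x;z)\,V^b_\lambda(x,\xi)\,V^b_\lambda(z,\eta)\,h^b_\lambda(\xi)\,M(T^\lambda\xi)
\end{equation}
if $\lambda\in\N^m$, and by $K^b=0$ otherwise. By \eqref{refl}, $K^b$ is symmetric in the two systems.

\begin{theorem}
\label{Thm:tied}
Let $A=\prod_i\gamma_{(i)}$ and $B=\prod_k\gamma_{(k)}$, the products being over $x$ and $z$, respectively. If $p=0$ or $A=B$, then
\begin{equation}
\label{tied}
\cN^c_b(Au)H^c(x,\xi;u)K^b=\cN^c_b(Bu)H^c(z,\eta;u)K^b\ \ \ (c=1,2,3).
\end{equation}
\end{theorem}

\begin{proof}
Permuting the colours, we may take $b=3$, so that Lemma \ref{Lemma:two} applies to $x$ and $z$. We write $V=V^3$. Both sides of \eqref{tied} vanish on the sheets with $\lambda\notin\N^m$, so let $\lambda\in\N^m$.

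The colours of $x_i$ and $\xi_a$ differ, and $q_3q_{(i)}\gamma_{(i)}=1$. A shift of $x_i$ therefore gives
\begin{equation}
\label{stepx}
\prod_ag_{ia}(x_i,\xi_a)\cdot\frac{V_\lambda(T_ix,\xi)}{V_\lambda(x,\xi)}=\prod_{y\in W_\lambda(\xi)}R_3(x_i/y)^{-1}.
\end{equation}
If $\lambda_a\geq1$, a shift of $\xi_a$ removes $\xi_a$ from $W_\lambda(\xi)$ and $q_3/\xi_a$ from $W_\lambda(\eta)$. Hence
\begin{multline}
\label{stepxi}
\prod_ig_{ai}(\xi_a,x_i)\cdot\frac{V_{\lambda-e_a}(x,T_a\xi)V_{\lambda-e_a}(z,\eta)}{V_\lambda(x,\xi)V_\lambda(z,\eta)}\\
=\prod_i\frac{\theta(q_{(a)}x_i/\xi_a)\theta(x_i/q_{(i)}q_{(a)}\xi_a)}{\theta(x_i/\xi_a)\theta(q_3x_i/\xi_a)}\cdot\prod_k\frac{\theta(\gamma_{(k)}z_k\xi_a)}{\theta(z_k\xi_a)}=f(\xi_a),
\end{multline}
because $\{q_{(a)},1/q_{(i)}q_{(a)}\}=\{\gamma_{(i)},q_3\}$.

Consider the term of $H^2(x,\xi;u)K^3$ in which $x$ is shifted by $T^\mu$ and $\xi$ by $T^\rho$. It vanishes unless $\rho\leq\lambda$. By \eqref{h}, the operator coefficient is
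$$
h^2_\mu(x)h^2_\rho(\xi)\prod_{v,a}g(v,\xi_a)\cdot\prod_{y,i}g\big(y,(T^\mu x)_i\big)\cdot\prod_{v,y}R_2(v/y),
$$
where $v\in W_\mu(x)$, $y\in W_\rho(\xi)$, and each $g$ has the indices of its arguments. Apply \eqref{stepx} once for each $v$. Then apply \eqref{stepxi}, at the point $T^\mu x$, once for each $y$. By Lemma \ref{Lemma:two} and \eqref{rels}, the second step together with the factors $R_2(v/y)$ produces $\prod_yf(y)\prod_{v,y}\omega_1(y/v)^{-1}$. Using Lemma \ref{Lemma:two} also for $h^2_\mu(x)\Phi(T^\mu x;z)$, we obtain
$$
H^2(x,\xi;u)K^3=\Phi(x;z)V_\lambda(x,\xi)V_\lambda(z,\eta)\,S_\lambda(x,\xi;z)
$$
on sheet $\lambda$. (Only terms with $\mu_i\leq1$ for all $x_i$ of colour $2$ are non-zero, and for these $W_\mu(x)=W_\mu$.) By symmetry, $H^2(z,\eta;u)K^3$ is the same prefactor times $S_\lambda(z,\eta;x)$. Proposition \ref{Prop:ext} now gives \eqref{tied} for $c=2$.

For $p=0$, the relations \eqref{Wr} read $H^c(u)H^d(u/q_c)=H^c(u/q_d)H^d(u)$, and the series $\cN^c_3(Au)$ satisfy the same relations. Thus, for any $p$, the coefficients of $\cN^c_3(Au)H^c(u)$ are polynomials in those of $\cN^2_3(Au)H^2(u)$, and the polynomials are the same for both systems. Since all the operators involved commute, \eqref{tied} follows for $c=1,3$.
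\end{proof}

\begin{remark}
Take the standard choice of $c\mapsto c'$ and $b=3$. Then colours $1$ and $2$ are free, and $K^3$ is supported on the $2^m$ sheets $\lambda\in\{0,1\}^m$. For $m=0$ we have $K^3=\Phi$, and the cases $c=1,2$ of \eqref{tied} are the kernel identities of \cite{HLNR22a} and \cite{HLNR22b}.
\end{remark}

From now on we use the standard choice of $c\mapsto c'$. Let $X=(x,\xi)$ have $n_c$ variables of colour $c$, with $x$ containing colours $1,2$ and $\xi$ colour $3$. Let $Z=(z,\eta)$ be a similar system with $N_c$ variables of colour $c$. The variables are now all independent. With $A_\bn=q_2^{n_1}q_1^{n_2}$, we define
$$
\cH^c_\bn(X;u,s)=\cN^c_3(A_\bn u)\,\cN^c_1(q_2^{n_3}su)\sum_\mu u^{|\mu|}s^{|\mu|_3}h^c_\mu(X)T^\mu,
$$
where $|\mu|_3$ is the sum of the components of colour $3$. The factor $s^{|\mu|_3}$ amounts to conjugating $H^c$ by a power of $\xi_1\cdots\xi_{n_3}$. Our kernel function is
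\begin{multline}
\label{Psi}
\Psi_{\bn,\bN}(X;Z;s)=\sum_{\lambda,\nu}s^{|\lambda|-|\nu|}h^3_\lambda(\xi)h^1_\nu(z)\,\Phi(x;\tilde z)\Phi(\tilde\xi;\hat\eta)\,V^3_\lambda(x,\xi)V^1_\nu(\hat\eta,\hat z)\\
\cdot\frac{V^3_\lambda(\tilde z,\tilde\xi^*)V^1_\nu(\tilde\xi,\tilde z^*)}{\prod_{k,a}\theta(q_3\tilde z^*_k/\tilde\xi_a)\theta(q_{(k)}\tilde\xi_a/\tilde z^*_k)},
\end{multline}
where $\lambda\in\{0,1\}^{n_3}$, $\nu\in\{0,1\}^{N_1}\times\N^{N_2}$ and
$$
\tilde\xi=T^\lambda\xi,\ \ \ \tilde z=T^\nu z,\ \ \ \hat Z=(\hat z,\hat\eta)=(q_1/q_3)Z.
$$
This is a formal Laurent series in $s^{-1}$ with meromorphic coefficients, and a finite sum if $N_2=0$. The highest power $s^{n_3}$ arises only from $\lambda=(1,\ldots,1)$ and $\nu=0$. For this term the last quotient in \eqref{Psi} is constant, and the coefficient is a non-zero constant times
\begin{equation}
\label{top}
\Phi(x;z)\Phi(q_1\xi;\eta)\prod_{i,a}x_i^{-1}\theta(q_3x_i/\xi_a)\cdot\prod_{k,l}z_k^{-1}\theta(q_3z_k/\eta_l).
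\end{equation}
In particular, $\Psi_{\bn,\bN}\neq0$.

\begin{lemma}
\label{Lemma:conv}
If $p=0$ and $|s|$ is large enough, then \eqref{Psi} converges to a meromorphic function of $X$ and $Z$.
\end{lemma}

\begin{proof}
See Appendix \ref{App:conv}.
\end{proof}

We can now state our main result.

\begin{theorem}
\label{Thm:main}
Let $\bn,\bN\in\N^3$. If $p\neq0$, assume that $A_\bn=A_\bN$ and $n_3=N_3$. Then
\begin{equation}
\label{main}
\cH^c_\bn(X;u,s)\Psi_{\bn,\bN}(X;Z;s)=\cH^c_\bN(Z;u,s)\Psi_{\bn,\bN}(X;Z;s)\ \ \ (c=1,2,3).
\end{equation}
\end{theorem}

\begin{proof}
For $b=3$ the free colours are $1$ and $2$, and for $b=1$ the only free colour is $3$. Introduce the intermediate system $Y=(\tilde z^*,\tilde\xi)$, with particle numbers $(N_1,N_2,n_3)$. Then $(X;Y^*)$ lies on sheet $\lambda$ of $K^3$, and $(Y;\hat Z)$ lies on sheet $\nu$ of $K^1$. By \eqref{refl}, $h^1_\nu(\tilde z^*)M(z^*)=h^1_\nu(z)M(\tilde z^*)$. Hence the $(\lambda,\nu)$-term of \eqref{Psi} equals
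$$
s^{|\lambda|-|\nu|}K^3(X;Y^*)K^1(Y;\hat Z)/M(Y).
$$
This expression vanishes for all other integer vectors $\lambda,\nu$.

Fix generic values of the variables, and let $X$ and $Z$ vary over their orbits under the shifts. As $\lambda$ and $\nu$ run over all integer vectors, $Y$ runs over an orbit $\cO$ that does not depend on $X$ and $Z$. Let $\deg$ count the net number of shifts from the initial values, so that $\deg Y=\deg\tilde\xi-\deg\tilde z$. Then
$$
\Psi':=s^{\deg\xi-\deg z}\Psi_{\bn,\bN}=\sum_{Y\in\cO}s^{\deg Y}K^3(X;Y^*)K^1(Y;\hat Z)/M(Y).
$$
By \eqref{refl} and the substitution $Y\to T^\mu Y$, we can sum by parts:
$$
\sum_{Y\in\cO}\frac{(H^c_kF)(Y^*)\,F'(Y)}{M(Y)}=\sum_{Y\in\cO}\frac{F(Y^*)\,(H^c_kF')(Y)}{M(Y)}.
$$
We use this with $F=K^3(X;\,\cdot\,)$ and $F'(Y)=s^{\deg Y}K^1(Y;\hat Z)$. Only finitely many terms then contribute to each power of $s$. Note that $H^c(Y;u)s^{\deg Y}=s^{\deg Y}H^c(Y;su)$.

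Apply Theorem \ref{Thm:tied} with $b=3$, sum by parts, and apply it again with $b=1$. The pairs $(A,B)$ are $(A_\bn,A_\bN)$ and $(q_2^{n_3},q_2^{N_3})$, so the hypotheses are met. We find
$$
\cN^c_3(A_\bn u)\cN^c_1(q_2^{n_3}su)H^c(X;u)\Psi'=\cN^c_3(A_\bN u)\cN^c_1(q_2^{N_3}su)H^c(Z;su)\Psi'.
$$
Moving the factor $s^{\deg\xi-\deg z}$ to the left produces the weight $s^{|\mu|_3}$ on both sides, and \eqref{main} follows.
\end{proof}

\begin{remark}
If $n_3=N_3=0$, then $\Psi_{\bn,\bN}=H^1(z;s^{-1})\Phi(x;z)$ and the factor $\cN^c_1(su)$ cancels from \eqref{main}. The constant term in $s$ is the kernel identity for $\Phi$. If $p\neq0$ and $N_2>0$, we regard \eqref{Psi} only as a formal series and make no claim about convergence.
\end{remark}

\subsection{The balancing condition}
\label{SubSec:Bal}
We show that the elliptic identities fail without balancing, already for the first order operators. In the second part of the theorem, an \emph{admissible series} is a formal sum $\sum_{d,e\in\Z}F_{d,e}(x,z)$ of Laurent polynomials, with $F_{d,e}$ symmetric and homogeneous of degree $d$ in $x$, and symmetric and homogeneous of degree $e$ in $z$. The coefficients of the expansion of $\Phi$ in powers of $p$ are of this form.

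\begin{theorem}
\label{Thm:nogo}
\textup{(i)} In the setting of Theorem \ref{Thm:tied}, let $p\neq0$ and $A\neq B$, and suppose that $x$ and $z$ together contain at least two variables. Then there are no constants $a\neq0$ and $a'$ such that
$$
H^c_1(x,\xi)K^b=\big(aH^c_1(z,\eta)+a'\big)K^b.
$$

\textup{(ii)} Let $x$ and $z$ consist of $n$ and $N$ variables of colour $1$, where $n>N\geq1$, and let $q,t$ be multiplicatively independent. Let $\Phi_0=\sum_\kappa t^{-|\kappa|}P_\kappa(x)Q_\kappa(z)$ be Macdonald's kernel function, that is, $\Phi$ at $p=0$. Then there are no $a,a'\in\C[[p]]$ and no admissible series $\Phi_1$ such that
$$
\big(H^c_1(x)-aH^c_1(z)-a'\big)(\Phi_0+p\Phi_1)=O(p^2).
$$
\end{theorem}

\begin{proof}
(i) By symmetry, we may assume that $x$ is non-empty. On sheet $0$, the tied variables drop out by \eqref{stepx}. The identity then says that $\sum_iL_i-a\sum_kL'_k$ is a constant $a''$, where
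$$
L_i=C_i(x)\Phi(T_ix;z)/\Phi(x;z),\ \ \ L'_k=C_k(z)\Phi(x;T_kz)/\Phi(x;z).
$$
Under $x_1\to px_1$, the term $L_1$ is multiplied by $A/\gamma_{(1)}B$ and every other term by $1/\gamma_{(1)}$. Hence $(A/B-1)L_1=(\gamma_{(1)}-1)a''$. But $L_1$ is not constant, since it has a pole at $x_1=x_2$ or at $x_1z_1=1$.

(ii) Up to a scalar, $H^c_1$ is the operator \eqref{Rui} with $k=1$, which we expand as $D+pD'+O(p^2)$. Put $m_\pm=\sum_ix_i^{\pm1}$. From $\theta(w)=(1-w)(1-p(w+w^{-1}))+O(p^2)$, we get
$$
D'=\frac{1-t}{q-1}\,m_-[D,m_+]+\frac{1-t^{-1}}{q^{-1}-1}\,m_+[D,m_-]-(2-t-t^{-1})D.
$$
The Macdonald polynomials $P_\kappa$, with integers $\kappa_1\geq\cdots\geq\kappa_n$, form a basis of the symmetric Laurent polynomials. They satisfy $DP_\kappa=\sum_iy_iP_\kappa$, where $y_i=q^{\kappa_i}t^{1-i}$. If we rescale them so that $P_\kappa(t^{n-1},\ldots,t,1)=1$, the Pieri rules \cite[Sect.~VI.6]{Mac95} read
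$$
m_+P_\kappa=\sum_i\prod_{j\neq i}\frac{ty_i-y_j}{y_i-y_j}\,P_{\kappa+e_i},\ \ \ m_-P_\kappa=t^{1-n}\sum_i\prod_{j\neq i}\frac{ty_j-y_i}{y_j-y_i}\,P_{\kappa-e_i}.
$$
The coefficient of $P_\kappa$ in $D'P_\kappa$ is therefore
$$
\varepsilon_n(\kappa)=\sum_iy_i\big((1-t)d^+_i+(1-t^{-1})d^-_i-(2-t-t^{-1})\big),
$$
where
$$
d^+_i=t^{1-n}\prod_{j\neq i}\frac{(ty_i-y_j)(ty_j-qy_i)}{(y_i-y_j)(y_j-qy_i)},\ \ \ d^-_i=d^+_i\big|_{y_i\to y_i/q}.
$$
Since $m_+$ and $m_-$ commute, $\sum_id^+_i=\sum_id^-_i$.

Suppose that the identity holds, and compare coefficients of $P_\kappa(x)P_\kappa(z)$, with $\kappa$ a partition of length at most $N$. The order zero operator is diagonal in the basis of products of Macdonald polynomials and annihilates $\Phi_0$. So $\Phi_1$ does not contribute at order $p$, and we obtain
\begin{equation}
\label{eps}
\varepsilon_n(\kappa)=a_0\varepsilon_N(\kappa)+a_1\sum_{i\leq N}y_i+a_2
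\end{equation}
with constants $a_0,a_1,a_2$. Take $\kappa=(k,0,\ldots,0)$. As \eqref{eps} holds for all $k\in\N$, it is an identity between rational functions of $w=q^k$.

The right-hand side is regular at $w_0=t^{1-n}/q$, since $N<n$. On the left, only $d^+_1$ and $d^-_n$ can be singular at $w_0$, so they have the same residue there. This residue is non-zero, because the product telescopes to
$$
d^+_1=\frac{(w-t^{-n})(1-qw)}{(w-t^{-1})(t^{1-n}-qw)}.
$$
At $w_0$ we have $y_1=w_0$ and $y_n=qw_0$. The residue of $\varepsilon_n$ is thus $w_0(1-t)(1-q/t)$ times that of $d^+_1$, which contradicts \eqref{eps}.
\end{proof}

\begin{remark}
The theorem concerns scalar renormalisations, as in \cite{HLNR22a}. It does not exclude identities involving an operator that acts on $p$. Such identities exist in the differential limit \cite{Lan10}, and we have not found their analogue here.
\end{remark}

\section{Applications}
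\label{Sec:Apps}
Two of the applications in \cite{HLNR22a}, integrability and the construction of eigenfunctions, have the following counterparts for three colours.

\subsection{Integrability}
By Proposition \ref{Prop:comm}, the three families generate the same commutative algebra. It contains as many independent elements as there are variables.

\begin{corollary}
Fix $q,t$, a colour $c$ and a system of $n$ variables. The commuting operators $H^c_1,\ldots,H^c_n$ are algebraically independent for $p=0$, and for all $p$ outside a countable set.
\end{corollary}

\begin{proof}
Let $p=0$. Taking the limit $x_i/x_{i+1}\to0$ ($1\leq i<n$) of the coefficients respects products of our operators. Put $a_i=\prod_{j>i}\gamma_{ij}$. By \eqref{h} and the $q$-binomial theorem,
$$
H^c(x;u)\to\exp\Bigg(\sum_{r\geq1}\frac{u^r}{r}(1-q_c^{-r})\sum_i\frac{(a_iT_i)^r}{1-q_{(i)}^r}\Bigg).
$$
The inner sums with $r=1,\ldots,n$ are algebraically independent. Indeed, different permutations contribute different monomials to their Jacobian determinant, which is therefore non-zero. This settles the case $p=0$.

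Give $H^c_k$ degree $k$. Any relation splits into homogeneous ones. The finitely many monomials of a given degree are linearly independent at $p=0$. This is witnessed by a minor formed from values of their coefficients at generic points. The minor is meromorphic in $p$, so it has only countably many zeros.
\end{proof}

\subsection{Joint eigenfunctions}
Let $p=0$, let the parameters be generic with $|q|<1$, and take $\bN=(N,0,0)$. Then \eqref{Psi} is a finite sum, symmetric in $z$. Its last quotient is a product of rational functions of the $\xi_az_k$ that are regular at zero. The only other singularities near $z=0$ are the simple poles of $h^1_\nu(z)$ at $z_k=z_l$, and they cancel by symmetry. We can thus expand
$$
\Psi_{\bn,\bN}(X;z;s)=\sum_{l(\kappa)\leq N}\Psi_\kappa(X;s)Q_\kappa(z).
$$

\begin{corollary}
For $c=1,2,3$, the function $\Psi_\kappa$ satisfies
\begin{multline*}
\cH^c_\bn(X;u,s)\Psi_\kappa\\
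=\cN^c_3(u)\cN^c_1(su)\exp\Bigg(\sum_{r\geq1}\frac{u^r}{r}\,\frac{1-q_c^{-r}}{1-q_1^r}\sum_k(q_1^{r\kappa_k}-1)q_2^{r(k-1)}\Bigg)\Psi_\kappa.
\end{multline*}
As a polynomial in $s$, it is non-zero whenever $\kappa_{n_1+1}\leq n_2$.
\end{corollary}

\begin{proof}
We have $H^1(z;qu)Q_\kappa=\prod_{k=1}^N(1-q^{\kappa_k}t^{1-k}u)Q_\kappa$ by \cite[Sect.~VI.4]{Mac95}. Together with \eqref{Wr}, this shows that the displayed series is the eigenvalue of $\cH^c_\bN$ on $Q_\kappa$. Now compare coefficients in \eqref{main}.

By \eqref{top}, the coefficient of $s^{n_3}$ in $\Psi_\kappa$ is a non-zero constant times the product of $\prod_{i,a}(x_i^{-1}-q_3\xi_a^{-1})$ and the coefficient of $Q_\kappa(z)$ in $\Phi(x;z)$. The latter is $t^{-|\kappa|}$ times the super-Macdonald polynomial \cite[Sect.~3.2]{HLNR22a}, which is non-zero when $\kappa_{n_1+1}\leq n_2$ \cite{SV09}.
\end{proof}

For example, with one variable of each colour and $N=0$, we get the joint eigenfunction
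$$
\frac{1}{x_1x_2}\left(\Big(1-\frac{x_1}{q_1\xi}\Big)\Big(1-\frac{x_2}{q_2\xi}\Big)-\frac{s}{q_3}\Big(1-\frac{q_3x_1}{\xi}\Big)\Big(1-\frac{q_3x_2}{\xi}\Big)\right).
$$

\appendix

\section{Proofs of Lemmas}
\label{App:Lemmas}

\subsection{Proof of Lemma \ref{Lemma:G}}
\label{App:G}
Let $i\neq j$ and $y=x_j/x_i$. The numbers $\gamma_{ij}$ and $q_{(j)}$ are two of $q_1,q_2,q_3$. Let $q_e$ be the third, and note that $e$ is unchanged when $i$ and $j$ are interchanged. Then
$$
\frac{C_i(x)}{C_i(T_jx)}=\frac{\theta(\gamma_{ij}y)\theta(q_{(j)}y)}{\theta(y)\theta(y/q_e)}=\frac{\zeta(1/y)}{\omega_e(y)},
$$
and consequently
\begin{equation}
\label{flat}
\frac{C_i(x)C_j(T_ix)}{\zeta(x_i/x_j)}=\frac{C_j(x)C_i(T_jx)}{\zeta(x_j/x_i)}.
\end{equation}

Choose a word $i_1\cdots i_k$ in which each letter $i$ occurs $\mu_i$ times. Put $x^{(l)}=T_{i_l}\cdots T_{i_1}x$ and $v_l=x^{(l-1)}_{i_l}$, so that $W_\mu(x)=\{v_1,\ldots,v_k\}$. Define
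$$
G_\mu(x)=\prod_{l=1}^kC_{i_l}(x^{(l-1)})\Big/\prod_{l<l'}\zeta(v_l/v_{l'}).
$$
For generic parameters, every factor is finite and non-zero. By \eqref{flat}, interchanging two adjacent distinct letters does not change $G_\mu$, so it is independent of the word. Concatenating words gives \eqref{cocycle}.

Next, evaluate $E^c(W_\mu(x))G_\mu(x)$ using the word $1^{\mu_1}2^{\mu_2}\cdots$. The factors involving two different variables are those in \eqref{h}. For a single variable of colour $d$, raising $\mu_i$ from $k$ to $k+1$ contributes
$$
\frac{\theta(1/q_c)}{\theta(q_d)}\prod_{j=1}^kR_c(q_d^{-j}).
$$
If $d\neq c$, this telescopes to $\theta(q_d^k/q_c)/\theta(q_d^{k+1})$. If $d=c$, it has that value for $k=0$ and vanishes for $k=1$. In both cases we recover the first product in \eqref{h}.

Finally, \eqref{phi} gives
$$
\frac{M(T_ix)}{M(x)}=\prod_{j\neq i}\frac{\theta(\gamma_{ij}q_{(j)}x_i/x_j)}{\theta(q_{(j)}x_i/x_j)}\,\frac{\theta(x_j/x_i)}{\theta(\gamma_{ij}x_j/x_i)}=\frac{C_i((T_ix)^*)}{C_i(x)}.
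$$
Multiply these identities along a word, and compute $G_\mu((T^\mu x)^*)$ from the reversed word. Its points are $q_3/v_k,\ldots,q_3/v_1$, so the products of $\zeta$-factors agree, and \eqref{Grefl} follows.

\subsection{Proofs of Lemmas \ref{Lemma:rec} and \ref{Lemma:two}}
\label{App:rec}
Write $x'_j=q_1^{\mu_j}x_j$. The definition of $\sigma_\mu$ gives
$$
\frac{\sigma_{\mu+e_i}}{\sigma_\mu}=\frac{A}{q_2}\prod_{j\neq i}\frac{\theta(q_1w_0/x'_j)}{\theta(w_0/x'_j)}\cdot\prod_j\frac{\theta(w_0/\alpha_jx_j)}{\theta(q_1w_0/x_j)}\cdot\prod_k\frac{\theta(\beta_kz_kw_0)}{\theta(z_kw_0)}.
$$
On the other hand, the product over $W_\mu$ telescopes:
$$
f(w)\prod_{v\in W_\mu}\omega_1(w/v)^{-1}=A\prod_j\frac{\theta(q_1w/x'_j)}{\theta(w/x'_j)}\,\frac{\theta(w/\alpha_jx_j)}{\theta(q_1w/x_j)}\cdot\prod_k\frac{\theta(\beta_kz_kw)}{\theta(z_kw)}.
$$
Comparing the two expressions proves Lemma \ref{Lemma:rec}.

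In Lemma \ref{Lemma:two} we have $\{q_{(i)},\gamma_{(i)}\}=\{q_1,q_2\}$. A shift of $x_i$ therefore multiplies $f(w)$ by
$$
\frac{\theta(x_i/w)\theta(q_1q_2x_i/w)}{\theta(q_1x_i/w)\theta(q_2x_i/w)}=R_3(w/x_i),
$$
which proves the first claim.

For the second claim, we may take generic parameters. Both sides vanish if $\mu_i\geq2$ for some $x_i$ of colour $2$, so we only need to consider the other $\mu$. For the colours in question $\gamma_{ij}=\gamma_{(j)}$, so \eqref{phi} gives
$$
C_i(x)\frac{\Phi(T_ix;z)}{\Phi(x;z)}=-\frac{1}{\theta(q_1)\theta(q_2)}\lim_{w\to x_i}\theta(w/x_i)f(w).
$$
By Lemma \ref{Lemma:G}, with $w_0=(T^\mu x)_i$,
$$
h^2_{\mu+e_i}(x)=h^2_\mu(x)\,\theta(1/q_2)\,C_i(T^\mu x)\prod_{v\in W_\mu(x)}R_2(v/w_0).
$$
Combine these two formulas with the first claim, with \eqref{rels} and with $\theta(1/q_2)=-\theta(q_2)/q_2$. We find that $h^2_\mu(x)\Phi(T^\mu x;z)/\Phi(x;z)$ satisfies the recursion in Lemma \ref{Lemma:rec}. Like $\sigma_\mu$, it equals $1$ at $\mu=0$.

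\subsection{Proof of Lemma \ref{Lemma:conv}}
\label{App:conv}
Only the components $\nu_k$ of colour $2$ are unbounded. Raising one of them by $1$ multiplies the term in \eqref{Psi} by $s^{-1}$, a constant, and a bounded number of quotients
$$
\frac{1-aq_2^jm}{1-a'q_2^jm}.
$$
Here the constants and the Laurent monomials $m$ in $X,Z$ come from finite sets, and $\pm j$ is $\nu_k$ or $\nu_k-\nu_l$. For $h^1_\nu(z)$ this holds because the product of the factors $R_1$ along a string of colour $2$ telescopes. For the other factors it is immediate from the definitions. The quotient with $m=1$ has denominator $1-q_2^{\nu_k+1}\neq0$.

As $|q_2|\neq1$, each quotient tends to $1$ or to $a/a'$ when $j\to\pm\infty$. On a given compact set, those with $|j|$ larger than some $j_0$ are thus bounded by a constant that does not depend on the set. If we raise the components of $\nu$ one after the other, each of the finitely many quotients with $|j|\leq j_0$ occurs a bounded number of times. After multiplication by a fixed non-zero holomorphic function, the terms are therefore $O((C/|s|)^{|\nu|})$ on the compact set, with $C$ independent of the set. The series converges for $|s|>C$.

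\end{document}
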